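\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ser}{Ser}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ui}{\mathbf U^{\imath}}
\newcommand{\half}{\tfrac12}
\newcommand{\pair}[2]{\left\langle #1,\,#2\right\rangle}

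\title{Finite-dimensional modules of affine $\imath$quantum groups\\ and twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a family of categories, indexed by an abelian group of formal functions, which describes the finite-dimensional modules over both affine $\imath$quantum groups and shifted twisted Yangians of split type $ADE$. We show that all members of the family are isomorphic. For $q$ not a root of unity, we deduce that the whole category of finite-dimensional modules over the affine $\imath$quantum group is a direct sum of three categories, each equivalent to the category of finite-dimensional modules over a tensor product of two (shifted) twisted Yangians. This extends the theorem of Gautam and Toledano Laredo to split quantum symmetric pairs of type $ADE$, and it shows that the category does not depend on $q$.
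\end{abstract}

\section{Introduction}

Yangians are degenerations of quantum loop algebras, and Gautam and Toledano Laredo \cite{GTL1,GTL2} strengthened this fact to an equivalence between categories of finite-dimensional modules. For quantum symmetric pairs, the two sides are replaced by twisted Yangians and affine $\imath$quantum groups. A basic problem in this theory is to find the corresponding relation between their finite-dimensional modules.

Twisted Yangians were introduced by Olshanski \cite{Ol}, and their $q$-analogues by Molev, Ragoucy and Sorba \cite{MRS}. Kolb \cite{Kolb} developed quantum symmetric pairs for Kac--Moody algebras. Conner and Guay \cite{CG} proved that twisted Yangians of type $A$ are degenerations of their $q$-analogues. In \cite{LW}, M.~Lu and Wang found a Drinfeld presentation of the affine $\imath$quantum groups of split type $ADE$. K.~Lu, Wang and Zhang \cite{LWZ1,LWZ2} then obtained Drinfeld presentations of split twisted Yangians and realized them as associated graded algebras of affine $\imath$quantum groups. Shifted twisted Yangians were studied in \cite{LWW}, and twisted Yangians as coideal subalgebras in \cite{Lu}.

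Less is known about modules. Molev classified the finite-dimensional simple modules over Olshanski's algebras (see \cite[Chapter 4]{Mo}). On the trigonometric side, classifications were obtained for the $q$-Onsager algebra \cite{IT} and for symplectic twisted $q$-Yangians \cite{GM}. The eigenvalues of the Cartan currents of split affine $\imath$quantum groups were studied in \cite{Pr,LP}. The degeneration theorems do not compare modules at a fixed value of $q$, and to our knowledge no analogue of \cite{GTL2} has been available for these algebras.

In \cite{Kong}, Kong placed the rational and trigonometric quantum affine vertex algebras in one family. The family is indexed by an abelian group of power series $\tau$, and its rational member corresponds to the identity. Using the method of \cite{JKLT}, he showed that the group law is realized by twisting with Cartan currents. This is the idea on which we build. Dressing a current by a function of the Cartan currents also underlies \cite{GTL1,GTL2}.

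Let $\Ui$ be an affine $\imath$quantum group of split type $ADE$, with $q$ not a root of unity. Let $Y_\mu$ be the twisted Yangian of the same type with shift $\mu$, and let $\nu$ be a shift taking the values $2$ and $-2$ alternately on the Dynkin diagram. In this paper, we prove that there is an equivalence
\begin{equation}\label{eq:intro}
 \Rep\Ui\ \simeq\ \Rep(Y_0\otimes Y_0)\oplus\Rep(Y_\nu\otimes Y_{-\nu})\oplus\Rep(Y_{-\nu}\otimes Y_\nu)
\end{equation}
between categories of finite-dimensional modules (see Theorem \ref{thm:main}). It does not change the underlying vector space, and it matches the loop weights. Thus the classification and the characters of all finite-dimensional simple $\Ui$-modules are reduced to the rational case, and $\Rep\Ui$ is independent of $q$. In type $A$, the simple objects of the first summand are classified by pairs of Molev's parameters.

Two features are absent from \cite{GTL2}. First, the involution $z\mapsto z^{-1}$ has two fixed points, while $u\mapsto-u$ has only one. This produces two twisted Yangians, and the shifts record how the zeros and poles of the Cartan currents are shared between them. Second, the Serre relations are inhomogeneous and involve the Cartan currents. We rewrite them in a form that is visibly stable under twisting. Our results concern abelian categories. We do not study the coideal structure, and we do not classify the simple $Y_{\pm\nu}$-modules.

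The sections are arranged as follows. Section \ref{sec:alg} recalls the two kinds of algebras. In Section \ref{sec:construct}, we define the categories $\M_\tau$, and in Section \ref{sec:deform}, we prove that they are all isomorphic. Sections \ref{sec:Y} and \ref{sec:U} identify two of them in terms of twisted Yangians and affine $\imath$quantum groups. In Section \ref{sec:degree}, we determine the shifts that occur and prove \eqref{eq:intro}.

All algebras are over $\C$, and $\Rep$ denotes the category of finite-dimensional modules. We write $\N$ for the set of nonnegative integers, $\{a,b\}=ab+ba$ and $[a,b]_t=ab-tba$.

\section{Affine $\imath$quantum groups and twisted Yangians}\label{sec:alg}

Let $(c_{ij})_{i,j\in I}$ be an indecomposable Cartan matrix of type $ADE$. Fix $\hbar\in\C$ such that $q=e^{\hbar/2}$ is not a root of unity, and set
\[
 [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad \K=\frac{q(q-q^{-1})}{\hbar}.
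\]
We regard currents as linear functionals. Thus $B_i(z)$ is the functional $z^k\mapsto B_{i,k}$, and $b_i(u)$ is the functional $u^r\mapsto b_{i,r}$. Products are evaluated by
\[
 \pair{z^kw^l}{B_i(z)B_j(w)}=B_{i,k}B_{j,l},
\]
and a function multiplies a functional by multiplying its argument.

\begin{de}\label{de:U}
The \emph{affine $\imath$quantum group} $\Ui$ is generated by $B_{i,k}$ and $H_{i,m}$ ($i\in I$, $k\in\Z$, $m\ge1$). Set
\[
 \Theta_i(s)=\sum_{m\in\Z}\Theta_{i,m}s^m=\frac1{q-q^{-1}}\exp\Big((q-q^{-1})\sum_{m\ge1}H_{i,m}s^m\Big),\qquad
 \Psi_{i,n}=\Theta_{i,n+1}-q^{-2}\Theta_{i,n-1}.
\]
The relations are
\begin{align}
 \tag{U1}\label{U1}&[H_{i,m},H_{j,n}]=0,\qquad [H_{i,m},B_{j,l}]=\frac{[mc_{ij}]}m\,(B_{j,l+m}-B_{j,l-m}),\\
 \tag{U2}\label{U2}&[B_{i,k},B_{j,l}]=0\quad\text{if }c_{ij}=0,\\
 \tag{U3}\label{U3}&\pair{z^kw^l}{(z-q^{c_{ij}}w)B_i(z)B_j(w)-(q^{c_{ij}}z-w)B_j(w)B_i(z)}
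   =-\delta_{ij}\K\,(\Psi_{i,k-l}+\Psi_{i,l-k}),\\
 \tag{U4}\label{U4}&\operatorname{Sym}_{k_1,k_2}\big(B_{i,k_1}B_{i,k_2}B_{j,l}-[2]B_{i,k_1}B_{j,l}B_{i,k_2}+B_{j,l}B_{i,k_1}B_{i,k_2}\big)\\
 \notag&\qquad=\pair{w^l}{R_{ij}^{(k_2-k_1)}(w)+R_{ij}^{(k_1-k_2)}(w)}\quad\text{if }c_{ij}=-1.
\end{align}
Here $\operatorname{Sym}$ is the sum over the two orders of the indices, and
\begin{equation}\label{eq:R}
 \sum_{n\in\Z}R_{ij}^{(n)}(w)s^n=-\K\,\frac{[2]sw^{-1}[\Theta_i(s),B_j(w)]_{q^{-2}}+(1+s^2)[B_j(w),\Theta_i(s)]_{q^{-2}}}{1-q^2s^2},
\end{equation}
expanded in nonnegative powers of $s$.
\end{de}

\begin{rem}
This is the presentation of \cite{LW}, with the central elements $C$ and $\K_i$ specialized to $1$ and $\K$. Other nonzero values give isomorphic algebras, by a rescaling $B_{i,k}\mapsto a_it^kB_{i,k}$, $H_{i,m}\mapsto t^mH_{i,m}$. The identification with the coideal subalgebra of \cite{Kolb} is proved in \cite{LW} for $q$ an indeterminate, so it holds for transcendental $q$. For the remaining $q$ we take the presentation as the definition.
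\end{rem}

\begin{de}\label{de:Y}
Let $\mu\in(2\Z)^I$. The \emph{shifted twisted Yangian} $Y_\mu$ is generated by $b_{i,r}$ ($i\in I$, $r\in\N$) and the coefficients of series
\[
 h_i(u)=\sum_{r\in\Z}h_{i,r}u^{-r-1}\in u^{\mu_i}\big(1+u^{-2}Y_\mu[[u^{-2}]]\big).
\]
The relations are
\begin{align}
 \tag{Y1}\label{Y1}&[h_{i,r},h_{j,s}]=0,\qquad \Big(u^2-\big(v+\tfrac{c_{ij}}2\big)^2\Big)h_i(u)b_j(v)=\Big(u^2-\big(v-\tfrac{c_{ij}}2\big)^2\Big)b_j(v)h_i(u),\\
 \tag{Y2}\label{Y2}&[b_{i,r},b_{j,s}]=0\quad\text{if }c_{ij}=0,\\
 \tag{Y3}\label{Y3}&[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]-\tfrac{c_{ij}}2\{b_{i,r},b_{j,s}\}=-2\delta_{ij}(-1)^rh_{i,r+s+1},\\
 \tag{Y4}\label{Y4}&\operatorname{Sym}_{r_1,r_2}\big[b_{i,r_1},[b_{i,r_2},b_{j,s}]\big]\\
 \notag&\qquad=(-1)^{r_1}\sum_{p\ge0}4^{-p}\big([h_{i,r_1+r_2-2p-1},b_{j,s+1}]-\{h_{i,r_1+r_2-2p-1},b_{j,s}\}\big)\quad\text{if }c_{ij}=-1.
\end{align}
\end{de}

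The algebra $Y_0$ is the split twisted Yangian of \cite{LWZ1,LWZ2}, and the shifted algebras appear in \cite{LWW}. The proofs below use only the relations displayed in this section.

\section{General construction}\label{sec:construct}

In this section, we give an $\imath$-counterpart of the family of categories in \cite{Kong}.

Let $G=G^+\sqcup G^-$ be the union of two copies of $\C$, and let $\epsilon=\pm1$ on $G^\pm$. Negation and translations act on each copy. The ring of \emph{test functions} in $n$ variables is
\[
 \OO_n=\prod_{x\in G^n}\C[[u_1-x_1,\dots,u_n-x_n]].
\]
No compatibility is required between the series at different points.

Let $V$ be a finite-dimensional vector space. A \emph{distribution} is a linear map $\OO_n\to\End V$ that depends on only finitely many Taylor coefficients. If $\A\subset\End V$ is a commutative subalgebra, we also evaluate distributions on $\A\otimes\OO_n$, with the coefficients in $\A$ placed on the left. For a family of Laurent series indexed by $G$ with finitely many poles, $\Res_u$ denotes the sum of all its residues.

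Define $\theta_0\in\OO_2$ by $\theta_0(u,v)=u-v$ if $\epsilon(u)=\epsilon(v)$, and $\theta_0(u,v)=1$ otherwise. Consider the additive group
\[
 \mathfrak T=\big\{\tau\in\OO_2\ \big|\ \tau(u,v)=\tau(v,u)=\tau(-u,-v)=\tau(u+\half,v+\half)\big\}.
\]
For $\tau\in\mathfrak T$, the function $\theta=\theta_\tau:=\theta_0e^\tau$ satisfies
\begin{equation}\label{eq:theta}
 \theta(u+\half,v+\half)=\theta(u,v),\qquad \theta(-u,-v)=\theta(v,u)=-\epsilon(u)\epsilon(v)\theta(u,v).
\end{equation}

\begin{de}
A \emph{divisor} is a distribution $d$ of the form
\[
 \pair fd=\sum_{x\in G}\Big(n_xf(x)+\sum_{k\ge1}m_{x,k}f^{(k)}(x)\Big),
\]
where all the operators commute, the $n_x$ are diagonalizable with integer eigenvalues, and the $m_{x,k}$ are nilpotent. It is \emph{even} if $\pair{f(-u)}{d(u)}=\pair fd$ for all $f$, and $n_x$ has even eigenvalues whenever $x=-x$. We set $\deg^\pm d=\sum_{x\in G^\pm}n_x$ and
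\[
 \theta^d(u)=\prod_x\theta(u,x)^{n_x}\cdot\exp\Big(\sum_{x,k}m_{x,k}\,\partial_v^k\log\theta(u,v)\big|_{v=x}\Big).
\]
\end{de}

Formally, $\theta^d(u)=\exp\pair{\log\theta(u,v)}{d(v)}$. If $d$ is even, then $\deg^\pm d$ has even eigenvalues, and \eqref{eq:theta} gives $\theta^d(-u)=\theta^d(u)$. We use the same notions for divisors on $\C$ and on $\C^\times$.

\begin{lem}\label{lem:div}
Let $\A\subset\End V$ be a commutative subalgebra, and let $h\in\A\otimes\C(t)$ have the expansion $t^m(1+O(t^{-1}))$ at infinity. Then $h=(t-v)^d$ for a unique $\A$-valued divisor $d$ on $\C$. Moreover,
\[
 \pair fd=\Res_t f\,\frac{h'}h,\qquad \pair1d=m,\qquad \log(t^{-m}h)=-\sum_{k\ge1}\frac1k\pair{v^k}{d(v)}t^{-k}.
\]
\end{lem}

\begin{proof}
We may assume that $\A$ is local. Then $h=\bar h\exp(a)$, where $\bar h\in\C(t)$ is monic and $a$ is a rational function with nilpotent values that vanishes at infinity. Factoring $\bar h$ and expanding $a$ in partial fractions gives $d$. The formulas, and hence uniqueness, follow from $h'/h=\pair{(t-v)^{-1}}{d(v)}$.
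\end{proof}

Write $\theta_k^\pm=\theta(u_k\pm\half,v)$ for $k=1,2$. A \emph{Serre datum} for $\theta$ is a tuple $(f_0,f_1,f_2;N)$ of test functions of $(u_1,u_2,v)$ such that
\begin{align}
 &N(u_2,u_1,v)=\epsilon(u_1)\epsilon(u_2)N(u_1,u_2,v),\label{eq:sym}\\
 &f_0\,\theta_1^-\theta_2^-+f_1\,\theta_1^-\theta_2^++f_2\,\theta_1^+\theta_2^+=N\,\theta(u_1-1,u_2).\label{eq:datum}
\end{align}
Given distributions $b_i$ and $b_j$, we put
\begin{align*}
 \Ser_{ij}(f_0,f_1,f_2)={}&\pair{f_0}{b_i(u_1)b_i(u_2)b_j(v)}+\pair{f_1}{b_i(u_1)b_j(v)b_i(u_2)}\\
 &+\pair{f_2}{b_j(v)b_i(u_1)b_i(u_2)}.
\end{align*}

\begin{de}
Let $\tau\in\mathfrak T$ and $\theta=\theta_\tau$. An object of $\M_\tau$ is a finite-dimensional space $V$ with distributions $b_i$ and even divisors $d_i$ on $G$ ($i\in I$), such that the values of all the $d_i$ commute and the relations below hold. We write $h_i=\theta^{d_i}$ and $c=c_{ij}/2$, and $f$ is an arbitrary test function.
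\begin{align}
 \tag{$\tau$1}\label{t1}&\big[\pair f{d_i},b_j(v)\big]=\big(f(v-c)+f(c-v)-f(v+c)-f(-v-c)\big)b_j(v),\\
 \tag{$\tau$2}\label{t2}&[b_i(u),b_j(v)]=0\quad\text{if }c_{ij}=0,\\
 \tag{$\tau$3}\label{t3}&\pair f{\theta(u-c,v)b_i(u)b_j(v)-\theta(u+c,v)b_j(v)b_i(u)}=-\delta_{ij}\Res_uf(u,-u)\theta(u,-u)h_i(u),\\
 \tag{$\tau$4}\label{t4}&\Ser_{ij}(f_0,f_1,f_2)=-\frac12\pair{\Res_u\frac{N(u,-u,v)\,\theta(u,-u)}{\theta(u-\half,v)\,\theta(-u-\half,v)}\,h_i(u)}{b_j(v)}.
\end{align}
The relation \eqref{t4} is imposed for $c_{ij}=-1$ and every Serre datum. At a point $(x,y)\in G^2$, its fraction is expanded in $\C((u-x))[[v-y]]$. Morphisms are linear maps that intertwine the $b_i$ and the $d_i$.
\end{de}

By \eqref{t1}, the operators $\deg^\pm d_i$ commute with all the $b_j$. Hence
\[
 \M_\tau=\bigoplus_{\mu,\mu'\in(2\Z)^I}\M_\tau(\mu,\mu'),
\]
where $\deg^+d_i=\mu_i$ and $\deg^-d_i=\mu_i'$ on $\M_\tau(\mu,\mu')$.

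The next lemma shows that \eqref{t4} extends \eqref{t3} to certain test functions with poles. For ordinary Drinfeld currents, this view of Serre relations goes back to Enriquez \cite{En}.

\begin{lem}\label{lem:serre}
Assume \eqref{t3}, and let $c_{ij}=-1$. For a Serre datum, $\Ser_{ij}(f_0,f_1,f_2)$ depends only on $N$. Moreover, \eqref{t4} holds whenever $N$ is divisible by $\theta_1^-\theta_2^-$.
\end{lem}

\begin{proof}
Suppose that $N=0$. In each factor of $\OO_3$, the four elements $\theta_k^\pm$ are pairwise coprime. By \eqref{eq:datum}, $\theta_2^+$ divides $f_0$ and $\theta_1^-$ divides $f_2$. Therefore
\[
 (f_0,f_1,f_2)=P\,(\theta_2^+,-\theta_2^-,0)+Q\,(0,\theta_1^+,-\theta_1^-)
\]
for some $P,Q\in\OO_3$. Since \eqref{t3} gives $\theta_k^+b_i(u_k)b_j(v)=\theta_k^-b_j(v)b_i(u_k)$, we get $\Ser_{ij}=0$.

Now let $N=\theta_1^-\theta_2^-M$. We may take $(f_0,f_1,f_2)=(M\theta(u_1-1,u_2),0,0)$. By \eqref{eq:theta} and \eqref{eq:sym}, the two terms on the left of \eqref{t3} for the pair $(i,i)$ make equal contributions when tested against $M$. Multiplying by $b_j(v)$ on the right gives \eqref{t4}.
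\end{proof}

\section{Deformation by Cartan currents}\label{sec:deform}

In this section, we fix $\tau_0,\tau\in\mathfrak T$ and put $\theta=\theta_{\tau_0}$ and $\theta'=\theta e^\tau$. For $c=c_{ij}/2$, define
\[
 \lambda_{ij}(u,v)=\half\big(\tau(u+c,v)-\tau(u-c,v)\big),\qquad
 \sigma_{ij}(u,v)=\half\big(\tau(u+c,v)+\tau(u-c,v)\big).
\]
Then
\begin{equation}\label{eq:ls}
 \theta'(u\pm c,v)=\theta(u\pm c,v)\,e^{\sigma_{ij}(u,v)\pm\lambda_{ij}(u,v)}.
\end{equation}
The invariance of $\tau$ shows that $\sigma_{ij}$ is symmetric and that
\begin{equation}\label{eq:odd}
 \lambda_{ij}(v,u)=\lambda_{ij}(-u,-v)=-\lambda_{ij}(u,v).
\end{equation}
In particular, $\lambda_{ij}(u,u)=0$, and $\lambda_{ij}(u,-v)$ is symmetric in $u$ and $v$.

Let $(V,d_i,b_i)$ be an object of $\M_{\tau_0}$, and let $\A$ be the commutative algebra generated by the values of the $d_i$. Introduce the units
\begin{equation}\label{eq:g}
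 g_i(u)=\exp\Big(\half\pair{\tau(u,v)}{d_i(v)}\Big),\qquad
 \chi(u)=\exp\Big(\half\tau(u,-u)-\half\sigma_{ii}(u,-u)\Big)
\end{equation}
of $\A\otimes\OO_1$. Both are even in $u$, and $\chi$ is independent of $i$. Set
\[
 b_i'(u)=\chi(u)g_i(u)b_i(u),\qquad h_i'=(\theta')^{d_i}=g_i^2h_i.
\]
The definition of $\chi$ gives
\begin{equation}\label{eq:chi}
 \chi(u)^2g_i(u)^2e^{\sigma_{ii}(u,-u)}\,\theta(u,-u)h_i(u)=\theta'(u,-u)h_i'(u).
\end{equation}

\begin{lem}\label{lem:word}
For $i_1,\dots,i_n\in I$, we have
\[
 b'_{i_1}(u_1)\cdots b'_{i_n}(u_n)=\Gamma\,\prod_{k<l}e^{\lambda_{i_ki_l}(u_k,u_l)}\;b_{i_1}(u_1)\cdots b_{i_n}(u_n),
\]
where
\[
 \Gamma=\prod_k\chi(u_k)g_{i_k}(u_k)\prod_{k<l}e^{\lambda_{i_ki_l}(u_k,-u_l)}
\]
is invariant under permutations of the pairs $(i_k,u_k)$.
\end{lem}

\begin{proof}
Apply \eqref{t1} to $f=\half\tau(u,\cdot)$ and exponentiate. This yields
\[
 g_i(u)b_j(v)=e^{\lambda_{ij}(u,v)-\lambda_{ij}(u,-v)}b_j(v)g_i(u).
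\]
By \eqref{eq:odd}, it follows that $b_i(u)g_j(v)=e^{\lambda_{ij}(u,v)+\lambda_{ij}(u,-v)}g_j(v)b_i(u)$. Now move all the factors $g_{i_l}(u_l)$ to the left.
\end{proof}

\begin{thm}\label{thm:deform}
The assignment $\mathfrak D_\tau(V,d_i,b_i)=(V,d_i,b_i')$ is an isomorphism of categories
\[
 \M_{\tau_0}(\mu,\mu')\longrightarrow\M_{\tau_0+\tau}(\mu,\mu').
\]
Moreover, $\mathfrak D_\tau\mathfrak D_{\bar\tau}=\mathfrak D_{\tau+\bar\tau}$ for all $\tau,\bar\tau\in\mathfrak T$.
\end{thm}

\begin{proof}
The relation \eqref{t1} holds for the $b_i'$ because $\A$ is commutative. The relation \eqref{t2} holds because $\lambda_{ij}=0$ when $c_{ij}=0$. For the other two relations, note that \eqref{t3} and \eqref{t4} remain true for $\A$-valued test functions, as one sees by expanding in a basis of $\A$.

By Lemma \ref{lem:word} and \eqref{eq:ls}, we have
\begin{align*}
 &\theta'(u-c,v)b_i'(u)b_j'(v)-\theta'(u+c,v)b_j'(v)b_i'(u)\\
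 &\qquad=\Gamma e^{\sigma_{ij}(u,v)}\big(\theta(u-c,v)b_i(u)b_j(v)-\theta(u+c,v)b_j(v)b_i(u)\big).
\end{align*}
If $i=j$ and $v=-u$, then $\Gamma=\chi(u)^2g_i(u)^2$. So \eqref{eq:chi} gives \eqref{t3} for the $b_i'$.

Let $c_{ij}=-1$, and let $(f_0',f_1',f_2';N')$ be a Serre datum for $\theta'$. Write $\lambda_k,\sigma_k$ for $\lambda_{ij},\sigma_{ij}$ evaluated at $(u_k,v)$, and $\lambda,\sigma$ for $\lambda_{ii},\sigma_{ii}$ evaluated at $(u_1,u_2)$. Let $\Gamma$ be attached to $(i,u_1),(i,u_2),(j,v)$. By Lemma \ref{lem:word}, the left side of \eqref{t4} for the $b_i'$ equals $\Ser_{ij}(f_0,f_1,f_2)$, where
\[
 f_0=\Gamma e^{\lambda+\lambda_1+\lambda_2}f_0',\qquad f_1=\Gamma e^{\lambda+\lambda_1-\lambda_2}f_1',\qquad f_2=\Gamma e^{\lambda-\lambda_1-\lambda_2}f_2'.
\]
From \eqref{eq:ls}, we get
\[
 \theta_k'^{\,\mp}=\theta_k^\mp e^{\sigma_k\pm\lambda_k},\qquad \theta'(u_1-1,u_2)=\theta(u_1-1,u_2)e^{\sigma-\lambda}.
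\]
Hence \eqref{eq:datum} holds for $\theta$ with
\[
 N=\Gamma e^{\sigma-\sigma_1-\sigma_2}N'.
\]
The factor in front of $N'$ is symmetric in $u_1,u_2$, so $(f_0,f_1,f_2;N)$ is an $\A$-valued Serre datum for $\theta$.

At $(u_1,u_2)=(u,-u)$, the identities \eqref{eq:odd} give
\[
 \Gamma=\chi(u)^2g_i(u)^2\,\chi(v)g_j(v)\,e^{-\lambda_1-\lambda_2}.
\]
Together with \eqref{eq:chi}, this shows that on the same locus
\[
 \frac{N\,\theta(u,-u)}{\theta_1^-\theta_2^-}\,h_i(u)=\frac{N'\,\theta'(u,-u)}{\theta_1'^{\,-}\theta_2'^{\,-}}\,h_i'(u)\,\chi(v)g_j(v).
\]
Thus the right sides of the two relations \eqref{t4} agree as well, and $(V,d_i,b_i')$ belongs to $\M_{\tau_0+\tau}$.

A morphism intertwines the $g_i$, so $\mathfrak D_\tau$ is a functor. The divisors are unchanged, and the exponents in \eqref{eq:g} are linear in $\tau$. This proves the composition law, and it follows that $\mathfrak D_{-\tau}$ is inverse to $\mathfrak D_\tau$.
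\end{proof}

\section{Related to twisted Yangians}\label{sec:Y}

In this section, we identify the category attached to $\tau=0$. By the Chinese remainder theorem, a functional on $\C[u]$ that vanishes on a nonzero ideal extends uniquely to a distribution on $\C$. For the same reason, it suffices to test the relations of $\M_0$ on functions that are polynomial on each component of $G^n$. The rationality argument below is the one used for Yangians in \cite{GTL2}.

\begin{prop}\label{prop:Y}
The category $\M_0(\mu,\mu')$ is isomorphic to $\Rep(Y_\mu\otimes Y_{\mu'})$. The currents of the first and second factors are the restrictions of $b_i$ and $h_i$ to $G^+$ and $G^-$, respectively.
\end{prop}

\begin{proof}
Let $V$ be a finite-dimensional $Y_\mu$-module. The coefficient of $u^{\mu_i}$ in \eqref{Y1} gives
\[
 [h_{i,1-\mu_i},b_{i,s}]=4b_{i,s+1}.
\]
So $b_i$ vanishes on the ideal generated by the minimal polynomial of $\frac14\ad h_{i,1-\mu_i}$, and it is a distribution. By \eqref{Y3} with $s=0$, the sequence $(h_{i,r+1})_{r\ge0}$ satisfies a linear recurrence with constant coefficients. Hence $h_i(u)$ is an even rational function. By Lemma \ref{lem:div}, it comes from an even divisor of degree $\mu_i$.

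A finite-dimensional $Y_\mu\otimes Y_{\mu'}$-module therefore provides distributions $b_i$ and commuting even divisors $d_i$ on $G$, of degrees $(\mu,\mu')$. Conversely, such data provide operators $b_{i,r}$ and $h_{i,r}$ for each copy of $\C$. It remains to compare the relations.

Taking logarithms in \eqref{Y1} and using Lemma \ref{lem:div}, we see that \eqref{Y1} is equivalent to \eqref{t1} for $f$ and $v$ on the same copy. Likewise, \eqref{Y2} and \eqref{Y3} are \eqref{t2} and \eqref{t3} tested on $u^rv^s$ on a single copy. On different copies, \eqref{t1}--\eqref{t3} say exactly that the two families of operators commute.

Assume these relations, and consider \eqref{t4}. By linearity, we may treat three kinds of support of $N$ separately. By Lemma \ref{lem:serre}, one Serre datum for each $N$ suffices.

If $u_1,u_2$ lie in one copy and $v$ in the other, then $\theta_1^-\theta_2^-=1$, and \eqref{t4} holds by Lemma \ref{lem:serre}.

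If $u_1,u_2$ lie in different copies, then $\theta_1^+\theta_2^+-\theta_1^-\theta_2^-=1=\theta_0(u_1-1,u_2)$, so $(-N,0,N;N)$ is a Serre datum. Here $N$ is antisymmetric and $b_i(u_1)$ commutes with $b_i(u_2)$, so the left side of \eqref{t4} vanishes. The right side vanishes because $N(u,-u,v)=0$.

Finally, let all three variables lie in one copy. The identity
\[
 \theta_1^-\theta_2^--2\theta_1^-\theta_2^++\theta_1^+\theta_2^+=-(u_1-u_2-1)
\]
shows that $(M,-2M,M;-M)$ is a Serre datum for every $M$ symmetric in $u_1,u_2$. It is enough to take $M=(u_1^{r_1}u_2^{r_2}+u_1^{r_2}u_2^{r_1})v^s$. Then the left sides of \eqref{t4} and \eqref{Y4} agree. Put
\[
 Z=\big(u^2-(v+\half)^2\big)^{-1}h_i(u)b_j(v),
\]
expanded in $u^{-1}$. The right side of \eqref{t4} is the coefficient of $u^{-1}$ in $-\pair{uM(u,-u,v)}Z$. By \eqref{Y1}, we have $b_j(v)h_i(u)=(u^2-(v-\half)^2)Z$, and so
\[
 v[h_i(u),b_j(v)]-\{h_i(u),b_j(v)\}=-2\big(u^2-\tfrac14\big)Z.
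\]
Now $M(u,-u,v)=((-1)^{r_1}+(-1)^{r_2})u^{r_1+r_2}v^s$ and $u/(u^2-\frac14)=\sum_{p\ge0}4^{-p}u^{-2p-1}$. Substituting these gives the right side of \eqref{Y4}; when $r_1+r_2$ is odd, both expressions vanish. Thus \eqref{t4} is equivalent to \eqref{Y4} for the two factors.
\end{proof}

\section{Related to affine $\imath$quantum groups}\label{sec:U}

In this section, we choose $\tau\in\mathfrak T$ so that $\M_\tau$ describes $\Ui$-modules. The following choice replaces the branch of the logarithm in \cite{GTL2}.

\begin{lem}\label{lem:L}
There is a map $L:G\to\C$ such that
\[
 L(-x)=-L(x),\qquad L(x+\half)=L(x)+\hbar/2,
\]
and $z(x)=\epsilon(x)e^{L(x)}$ is a bijection $G\to\C^\times$.
\end{lem}

\begin{proof}
The infinite dihedral group acts on $G$ by $x\mapsto-x$ and $x\mapsto x+\half$, and on $\C^\times$ by $z\mapsto z^{-1}$ and $z\mapsto qz$. The points with nontrivial stabilizer form the two copies of $\frac14\Z$ in $G$, and the set $\{z\mid z^2\in q^\Z\}$ in $\C^\times$. Setting $L(x)=\hbar x$ on the former gives an equivariant bijection onto the latter, since $q$ is not a root of unity.

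On each side, the set of free orbits has the cardinality of the continuum. Choose a bijection between these sets. Define $L$ at one point of each free orbit so that $z(x)$ lies in the corresponding orbit, and extend it by the two required identities.
\end{proof}

\begin{rem}
The proof allows us to take $L(x)=\hbar x$ on any countable union of orbits that contains both copies of $\frac14\Z$ and on which $\epsilon(x)e^{\hbar x}$ is injective.
\end{rem}

Fix $L$, and view it as the test function equal to $L(x)+\hbar(u-x)$ at $x$. The substitution $z=\epsilon(u)e^{L(u)}$ identifies test functions and distributions on $G$ with those on $\C^\times$, and $dz/z=\hbar\,du$. Write $z,w,z_k$ for the images of $u,v,u_k$. Define
\[
 E(u,v)=\epsilon(u)e^{(L(u)+L(v))/2},\qquad \theta(u,v)=\frac{z-w}{E(u,v)}.
\]
Then $\theta=e^{(L(u)-L(v))/2}-\epsilon(u)\epsilon(v)e^{(L(v)-L(u))/2}$, so it satisfies \eqref{eq:theta}. With $q^{1/2}=e^{\hbar/4}$, we have for $n\in\Z$
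\begin{equation}\label{eq:mult}
 \theta(u-\tfrac n2,v)=\frac{z-q^nw}{q^{n/2}E(u,v)},\qquad \theta(u+\tfrac n2,v)=\frac{q^nz-w}{q^{n/2}E(u,v)}.
\end{equation}

\begin{lem}
There exists $\tau\in\mathfrak T$ such that $\theta=\theta_\tau$.
\end{lem}

\begin{proof}
Since $x\mapsto z(x)$ is injective, $\theta$ is a unit at the points of $G^2$ off the diagonal. On the diagonal it equals $2\sinh(\hbar(u-v)/2)$. So $\theta/\theta_0$ is a unit of $\OO_2$, and by \eqref{eq:theta} it is invariant under the group of symmetries defining $\mathfrak T$. Choose a logarithm at one point of each orbit. It is fixed by the stabilizer of that point, because a logarithm is determined by its constant term. Hence it extends invariantly along the orbit.
\end{proof}

We keep this $\tau$ from now on.

\begin{prop}\label{prop:U}
The category $\Rep\Ui$ is isomorphic to $\bigoplus_\mu\M_\tau(\mu,-\mu)$. The correspondence is given by
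\begin{equation}\label{eq:dict}
 B_{i,k}=\pair{z^k}{b_i},\qquad h_i=(q-q^{-1})\,\frac{1-q^{-2}z^{-2}}{1-z^{-2}}\,\Theta_i(z^{-1}),
\end{equation}
where $h_i$ is expanded at $z=\infty$.
\end{prop}

\begin{proof}
Let $V$ be a finite-dimensional $\Ui$-module. By \eqref{U1}, the operator $[2]^{-1}\ad H_{i,1}$ acts on $B_i(z)$ as multiplication by $z-z^{-1}$. So $B_i$ vanishes on a nonzero ideal of $\C[z^{\pm1}]$, and it is a distribution on $\C^\times$.

Define the series $h_i$ by \eqref{eq:dict}, so that
\[
 (z-z^{-1})h_i=(q-q^{-1})\sum_n\Psi_{i,n}z^{-n}.
\]
By \eqref{U3} with $l=0$, there is a nonzero polynomial $P$ such that
\[
 P(z)\sum_n\Psi_{i,n}z^{-n}=-P(z)\sum_n\Psi_{i,n}z^n.
\]
Since $\Psi_{i,n}=0$ for $n<-1$, both sides are Laurent polynomials. Thus $h_i$ is rational, with $h_i(z)=h_i(z^{-1})$ and $h_i(\infty)=1$ (compare \cite{Pr}). By Lemma \ref{lem:div}, $h_i=(z-w)^{d_i}$ for an even divisor $d_i$ on $\C^\times$ with $\pair1{d_i}=0$.

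For any even divisor $d$ with $\pair1d=0$, we also have $\pair Ld=0$, since $L$ is odd. The factor $E$ then makes no contribution, and $\theta^d=(z-w)^d$. So $h_i=\theta^{d_i}$. Conversely, distributions $b_i$ and commuting even divisors $d_i$ of total degree zero define operators $B_{i,k}$ and $H_{i,m}$ through \eqref{eq:dict}. We now compare the relations, which may be tested on Laurent polynomials.

By Lemma \ref{lem:div}, the operator $\pair{w^m}{d_i}$ differs from $-m(q-q^{-1})H_{i,m}$ by a scalar for $m\ge1$. So \eqref{U1} is equivalent to \eqref{t1} for $f=w^m$ with $m\ge1$. The cases $m\le0$ follow because $d_i$ is even of total degree zero. Clearly \eqref{U2} is \eqref{t2}.

Since $h_i(z)=h_i(z^{-1})$, the sum of the residues in $\C^\times$ of $z^n(z-z^{-1})h_i\,dz/z$ is $(q-q^{-1})(\Psi_{i,n}+\Psi_{i,-n})$. Hence the right side of \eqref{U3}, tested on $f$, is
\[
 -\delta_{ij}\,q\,\Res_uf(u,-u)(z-z^{-1})h_i(u).
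\]
We have $z-z^{-1}=E(u,-u)\theta(u,-u)$. By \eqref{eq:mult}, the relation \eqref{U3} for $f$ is therefore \eqref{t3} for $q^{c_{ij}/2}Ef$. As $E$ is a unit, the two relations are equivalent.

Assume the relations compared so far, and let $c_{ij}=-1$. Expanding the products gives
\[
 (z_1-qw)(z_2-qw)-[2](z_1-qw)(qz_2-w)+(qz_1-w)(qz_2-w)=-(q-q^{-1})w(z_1-q^2z_2).
\]
By \eqref{eq:mult}, every $M$ symmetric in $z_1,z_2$ yields a Serre datum
\[
 (M,-[2]M,M;N),\qquad N=-(q-q^{-1})\epsilon(u_2)\epsilon(v)M.
\]
Every $N$ satisfying \eqref{eq:sym} occurs in this way. By Lemma \ref{lem:serre}, it suffices to impose \eqref{t4} for these data, with
\[
 M=(z_1^{k_1}z_2^{k_2}+z_1^{k_2}z_2^{k_1})w^l.
\]
Its left side is then that of \eqref{U4}. With $n=k_2-k_1$, its right side is
\begin{equation}\label{eq:rhs}
 \frac12\pair{w^l\Res_z(z^n+z^{-n})F(z,w)\frac{dz}z}{B_j(w)},\qquad
 F=\K\,\frac{w(z-z^{-1})\,h_i(z)}{(z-qw)(z^{-1}-qw)},
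\end{equation}
where the residues are summed over $\C^\times$. Since $F(z^{-1},w)=-F(z,w)$, half of this sum is the constant term of $(z^n+z^{-n})F$ at $z=\infty$.

It remains to identify $F$. Put
\[
 D=(1-qsw)(1-q^{-1}sw^{-1}),\qquad D'=(1-q^{-1}sw)(1-qsw^{-1}).
\]
By \eqref{U1}, we have $B_j(w)\Theta_i(s)=(D'/D)\,\Theta_i(s)B_j(w)$. Moreover,
\[
 D-q^{-2}D'=(1-q^{-2})(1+s^2-[2]sw),\qquad D'-q^{-2}D=(1-q^{-2})(1+s^2-[2]sw^{-1}).
\]
Using $(1+s^2)^2-[2]^2s^2=(1-q^2s^2)(1-q^{-2}s^2)$, we rewrite \eqref{eq:R} as
\[
 \sum_nR_{ij}^{(n)}(w)s^n=-\K(1-q^{-2})\frac{1-q^{-2}s^2}{D}\,\Theta_i(s)B_j(w)=F(s^{-1},w)B_j(w).
\]
Hence \eqref{eq:rhs} is the right side of \eqref{U4}, which completes the proof.
\end{proof}

\section{Degree structure}\label{sec:degree}

In this section, we show that only three summands in Proposition \ref{prop:U} are nonzero. We use two standard facts about operators $S,T$ on a finite-dimensional space. If $[S,T]$ commutes with $T$, then $[S,T]$ is nilpotent, and $S$ preserves the generalized eigenspaces of $T$.

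\begin{prop}\label{prop:shift}
Suppose that $Y_\mu$ has a nonzero finite-dimensional module $V$. Then $\mu_i\ge-2$ for all $i\in I$. Moreover, if $\mu_i=-2$ and $c_{ij}=-1$, then $\mu_j\ge2$.
\end{prop}

\begin{proof}
Suppose that $\mu_i=-2m$ with $m\ge2$. Then $h_{i,2m-1}=1$, and $h_{i,r}=0$ for $r<2m-1$. Put $\alpha=b_{i,m-2}$, $\beta=b_{i,m-1}$ and $\gamma=b_{i,m}$. The relation \eqref{Y3} with $r=m-2$ and $s=m-2,\,m-1,\,m$ gives
\[
 [\beta,\alpha]=\alpha^2,\qquad [\gamma,\alpha]=\{\alpha,\beta\},\qquad
 [\beta,\gamma]-[\alpha,b_{i,m+1}]=\{\alpha,\gamma\}-2(-1)^m.
\]
By the first identity, $\alpha$ is nilpotent. By the first two, the algebra $\mathcal B$ generated by $\alpha,\beta,\gamma$ satisfies $\mathcal B\alpha\subset\alpha\mathcal B$. So $\alpha\gamma$ is nilpotent. But the third identity gives $\tr(\alpha\gamma)=(-1)^m\dim V$, a contradiction.

Now suppose that $\mu_i=-2$, $c_{ij}=-1$ and $\mu_j\in\{0,-2\}$. Put $S=b_{i,0}$ and $T=b_{j,0}$. From \eqref{Y3} and \eqref{Y4}, we get
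\begin{equation}\label{eq:S}
 [b_{i,1},S]=S^2-1,\qquad [S,[S,b_{j,s}]]=0\quad\text{for }s\in\N.
\end{equation}
In particular, $S^2-1$ is nilpotent.

If $\mu_j=0$, then \eqref{Y4} gives $S=-[T,U]$ with $U=[T,S]$. Since $U$ commutes with $S$, we obtain $\tr S^2=-\tr(T[U,S])=0$. This contradicts $\tr S^2=\dim V$.

If $\mu_j=-2$, then \eqref{eq:S} also holds with $(i,S)$ and $(j,T)$ interchanged. So $S,T,b_{i,1},b_{j,1}$ preserve the generalized eigenspaces of $S$ and of $T$. Let $V'\ne0$ be a joint generalized eigenspace. The operators $S,T$ generate a nilpotent Lie algebra, so they are simultaneously triangular on $V'$, with eigenvalues $\pm1$. Hence $\tr_{V'}(ST)=\pm\dim V'$. On the other hand, \eqref{Y3} gives
\[
 [b_{i,1},T]-[S,b_{j,1}]=-\half\{S,T\},
\]
so this trace is zero. This is again a contradiction.
\end{proof}

Choose $\nu\in\{2,-2\}^I$ with $\nu_i=-\nu_j$ whenever $c_{ij}=-1$. It exists and is unique up to sign, since the Dynkin diagram is a tree.

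\begin{lem}\label{lem:char}
Each of $Y_0$, $Y_\nu$ and $Y_{-\nu}$ has a one-dimensional module.
\end{lem}

\begin{proof}
For $Y_0$, take $b_{i,r}=0$ and $h_i(u)=1$. For $\mu=\pm\nu$, take
\[
 b_{i,r}=\delta_{r,0},\quad h_i(u)=u^{-2}\quad\text{if }\mu_i=-2,\qquad\qquad
 b_{i,r}=0,\quad h_i(u)=u^2-\tfrac14\quad\text{if }\mu_i=2.
\]
The relations \eqref{Y1}--\eqref{Y3} are immediate. In \eqref{Y4}, the left side is zero. The right side is zero when $\mu_i=-2$, because then $b_j=0$. When $\mu_i=2$, the terms containing $h_{i,-1}=-\frac14$ and $h_{i,-3}=1$ cancel.
\end{proof}

We can now state and prove our main theorem.

\begin{thm}\label{thm:main}
Let $\Ui$ be of split type $ADE$, with $q$ not a root of unity. Each map $L$ as in Lemma \ref{lem:L}, together with a choice of $\tau$, determines an equivalence of categories
\[
 \Rep(Y_0\otimes Y_0)\oplus\Rep(Y_\nu\otimes Y_{-\nu})\oplus\Rep(Y_{-\nu}\otimes Y_\nu)\longrightarrow\Rep\Ui,
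\]
and all three summands are nonzero. The underlying vector space is unchanged, and $\Ui$ acts on it by
\[
 B_{i,k}=\pair{z^k\chi(u)g_i(u)}{b_i(u)},\qquad
 (q-q^{-1})\,\frac{1-q^{-2}z^{-2}}{1-z^{-2}}\,\Theta_i(z^{-1})=(z-w)^{d_i}.
\]
Here $b_i$ and $d_i$ are formed from the currents of the two twisted Yangians, and $g_i,\chi$ are given by \eqref{eq:g}.
\end{thm}

\begin{proof}
Combining Proposition \ref{prop:Y}, Theorem \ref{thm:deform} and Proposition \ref{prop:U}, we get an equivalence
\[
 \bigoplus_{\mu\in(2\Z)^I}\Rep(Y_\mu\otimes Y_{-\mu})\longrightarrow\Rep\Ui
\]
given by the stated formulas. If the summand for $\mu$ is nonzero, then Proposition \ref{prop:shift} applies to both $\mu$ and $-\mu$. So $|\mu_i|\le2$ for all $i$, and $\mu_j=-\mu_i$ whenever $\mu_i\ne0$ and $c_{ij}=-1$. Since the diagram is connected, $\mu\in\{0,\nu,-\nu\}$. These three values occur by Lemma \ref{lem:char}.
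\end{proof}

A \emph{loop weight} of a module is a joint eigenvalue of the currents $h_i$. We record it by its tuple of divisors.

\begin{coro}
Under the assumptions of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item The finite-dimensional simple $\Ui$-modules correspond bijectively to triples $(\mu,V^+,V^-)$, where $\mu\in\{0,\pm\nu\}$ and $V^\pm$ is a finite-dimensional simple $Y_{\pm\mu}$-module, all modules being taken up to isomorphism. The module attached to a triple has underlying space $V^+\otimes V^-$.
\item The loop weights of this module, with multiplicities, are the images under $x\mapsto z(x)$ of the sums of a loop weight of $V^+$ on $G^+$ and a loop weight of $V^-$ on $G^-$.
\item Tensoring with the trivial $Y_0$-module gives an exact and fully faithful functor $\Rep Y_0\to\Rep\Ui$, which preserves simplicity and dimension.
\item Up to an equivalence preserving dimensions, $\Rep\Ui$ does not depend on $q$.
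\end{enumerate}
\end{coro}

\begin{proof}
The finite-dimensional simple modules over a tensor product of two complex algebras are the tensor products of finite-dimensional simple modules. This gives the first statement. The second holds because $\mathfrak D_\tau$ does not change the divisors. The last two follow directly from the theorem, as the algebras $Y_\mu$ do not involve $q$.
\end{proof}

\begin{rem}
In type $A_n$, the algebra $Y_0$ is Olshanski's special twisted Yangian of $\mathfrak o_{n+1}$, by \cite{LWZ1}. Its finite-dimensional simple modules are classified in \cite[Chapter 4]{Mo}. So the simple objects in the first summand of Theorem \ref{thm:main} are classified by ordered pairs of Molev's parameters.
\end{rem}

\begin{rem}
Take the product of the one-dimensional $Y_\nu$- and $Y_{-\nu}$-modules of Lemma \ref{lem:char}, with $L$ as in the proof of Lemma \ref{lem:L}. On the corresponding $\Ui$-module, the formulas of Theorem \ref{thm:main} give
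\[
 B_{i,0}^2=\frac{q^{-1}\K}{[2]-2}\quad\text{for }i\in I,
\]
which has no limit as $q\to1$. In type $A$, its restriction to the subalgebra generated by the $B_{i,0}$ is one of the nonclassical modules of \cite{IK}. The shifted summands thus account for modules that the degeneration $q\to1$ does not see.
\end{rem}

\end{document}
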